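# Tracy–Widom statistics and dominant paths in 2D Anderson localization: proofs at strong disorder for eigenstates and wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kardar–Parisi–Zhang (KPZ) description of two-dimensional (2D) Anderson localization has rested on simulations and on an uncontrolled forward-scattering approximation. Here we prove it for the full Anderson Hamiltonian, in limits where the disorder strength grows with the distance $r$. For box, Gaussian and other disorder, at any energy, the logarithmic density of an eigenstate near a lattice axis follows the GUE Tracy–Widom law, with interference and backscattering included. For box disorder the same holds for long-time wave packets. For exponential disorder, whose strength need only grow polynomially, the low-lying eigenstates have Tracy–Widom fluctuations of size $r^{1/3}$ in every direction off the axes, with explicit constants. Their dominant paths wander on the scale $r^{2/3}$. In these regimes single-parameter scaling of the fluctuations fails. The limit $r\to\infty$ at fixed disorder remains open.

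## I. Introduction

A localized wave decays exponentially, and its tail fluctuates strongly from sample to sample [1]. In one dimension the logarithm of the tail is Gaussian, with a width of order $r^{1/2}$.

In two dimensions, keeping only the shortest paths turns the tail into a directed polymer with weights of both signs [2]. This forward-scattering approximation suggests KPZ statistics, which simulations have found in conductances and wave packets [3–5]. Izem, Georgeot, Gong, Lemarié and Mu [6] extended the numerical evidence to eigenstates. At Euclidean distance $R$ from the center they propose

$$\ln|\Psi|^2\approx-2R/\xi+\Gamma_*\,(R/\xi)^{1/3}\chi+\text{const},\tag{1}$$

with $\chi$ a GUE Tracy–Widom variable. They also observe dominant paths with wandering exponent $2/3$, and single-parameter scaling (SPS), meaning that $\Gamma_*$ does not depend on the disorder.

The closest analytical results concern other models. Prior, Somoza and Ortuño [3] obtained the Tracy–Widom law within the forward approximation, for a specially chosen disorder, by mapping it to last-passage percolation. Kotowski and Virág [7] related a honeycomb random-hopping operator to the log-gamma polymer and proved Tracy–Widom fluctuations for its smallest eigenvalue; see also [8]. A recent preprint [9] obtains pure point spectrum for the 2D Anderson model at every disorder, which does not determine the fluctuations. We know of no proof of a KPZ exponent or distribution for the eigenstates of this model.

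There are two obstacles. Paths of opposite sign can cancel, however strong the disorder. In addition, a naive bound on backward steps requires a disorder at least exponentially large in $r$. In this work we control the cancellations and replace the naive bound by two sharper ones. The limit laws of the resulting polymers are taken from the literature. What is new is the proof that the quantum problem reduces to them.

Section II sets up the model and states the polymer results we use. Section III treats eigenstates, Sec. IV their dominant paths, and Sec. V wave packets and SPS. Section VI discusses what remains open.

## II. Model and analytical strategy

On a periodic square lattice with $N=L^2$ sites, let

$$H=-\sum_{\langle y,y'\rangle}\big(|y\rangle\langle y'|+|y'\rangle\langle y|\big)+\sum_y w_y|y\rangle\langle y|,\qquad w_y=\lambda\omega_y .\tag{2}$$

The $\omega_y$ are i.i.d. with a density $p(\omega)\le C/(1+\omega^2)$. The box disorder of [6] has $\omega$ uniform on $[-1,1]$ and $\lambda=W/2$. Exponential disorder has $p(\omega)=e^{-\omega}$ on $\omega>0$.

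We observe the wave at displacement $x=(n,k)$ with $n,k\geq0$, and put $r=n+k$ and $\varepsilon=1/\lambda$. Throughout,

$$r\to\infty,\qquad 5r\le L\le r^K,\qquad \varepsilon\le N^{-20},$$

with $K>1$ fixed. "Whp" means with probability tending to one, and $\Rightarrow$ denotes convergence in law. The constants $c,C$ may change from line to line.

### A. Eigenstates as sums over walks

By a union bound, whp

$$N^{-3}<|\omega_y-\omega_z|<N^2\quad\text{for all }y\ne z.\tag{3}$$

This remains true if one potential is conditioned to take a fixed value. We work on this event.

The hopping part of $H/\lambda$ has norm $4\varepsilon$. Each site $z$ therefore labels a unique eigenvalue $\eta_z$ of $H/\lambda$ with $|\eta_z-\omega_z|\le4\varepsilon$. Its real normalized eigenstate satisfies

$$\Psi_z(y)=\frac{\varepsilon}{\omega_y-\eta_z}\sum_{y'\sim y}\Psi_z(y'),\qquad y\neq z.$$

The part of $\Psi_z$ away from $z$ thus has norm at most $8\varepsilon N^3$, so $z$ is its center. Put the center at the origin and write $\Psi=\Psi_0$. Iterating gives the absolutely convergent series

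$$\frac{\Psi(x)}{\Psi(0)}=\sum_{\gamma:0\to x}\varepsilon^{|\gamma|}\prod_{t=1}^{|\gamma|}\frac1{\omega_{\gamma_t}-\eta_0},\tag{4}$$

over nearest-neighbor walks that do not return to $0$. The Green function $G(x;\zeta)=(H/\lambda-\zeta)^{-1}(0,x)$ has the same expansion, with $\zeta$ in place of $\eta_0$, a prefactor $(\omega_0-\zeta)^{-1}$, and returns allowed.

In every use below, each denominator has modulus at least $N^{-4}/2$. Walks longer than $2r$ then contribute at most

$$(8\varepsilon N^4)^{2r}\le\varepsilon^{r+1}N^{-4r}.\tag{5}$$

The remaining *short* walks can be identified with walks in $\mathbb Z^2$. They have length $r+2m$, where $m$ counts the backward (left or down) steps. Those with $m=0$ are *directed*. Replacing $\eta_0$ by $\omega_0$ multiplies the weight of a short walk by $1+O(\varepsilon N^4)$.

### B. Results from polymer theory

Given site weights $g_y$, let $Z(u\to v)$ be the sum over directed paths from $u$ to $v$ of the product of the weights, omitting $g_u$. Put $\bar Z(u\to v)=g_uZ(u\to v)$ and $Z=Z(0\to x)$. With $\ell_y=\ln|g_y|$, the last-passage time is

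$$T=\max_{\gamma:0\to x\ \text{directed}}\ \sum_{t=1}^r\ell_{\gamma_t}.$$

We write $\mathrm{IG}(a)$ for the reciprocal of a Gamma$(a)$ variable and $\varphi$ for the digamma function.

**(P1) Thin rectangles** [10,11]. Let the $\ell_y$ be i.i.d. with mean $\mu$, variance $s^2>0$ and all moments finite. For fixed $k$,

$$\frac{T-n\mu}{s\sqrt n}\Rightarrow\chi_{k+1},\tag{6}$$

where $\chi_{k+1}$ is the top eigenvalue of a $(k+1)\times(k+1)$ GUE matrix with entries of unit variance. For $k+1=\lfloor n^\alpha\rfloor$ and $0<\alpha<3/7$,

$$\frac{T-n\mu-2s\sqrt{nk}}{s\,n^{1/2}k^{-1/6}}\Rightarrow\chi .\tag{7}$$

In (P2)–(P4) the $g_y$ are i.i.d. $\mathrm{IG}(1)$, which defines a log-gamma polymer.

**(P2) Free energy** [12, Theorem 1.2]. Let $k=\lfloor\theta n\rfloor$ with $\theta>0$. Let $b\in(0,1)$ minimize the strictly convex function $F(t)=-n\varphi(t)-k\varphi(1-t)$. Then

$$\frac{\ln Z-F(b)}{(F''(b)/2)^{1/3}}\Rightarrow\chi.\tag{8}$$

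**(P3) Boundaries** [13, Lemma 3.1 and Theorem 3.3]. Put the weights $g_y$ on $y\geq(1,1)$. Add independent weights $U_i\sim\mathrm{IG}(a)$ at $(i,0)$ and $V_i\sim\mathrm{IG}(\tilde a)$ at $(0,i)$. Let $S^{a,\tilde a}(y)$ be the partition function from $(0,0)$ to $y$.

- Raising the $U_i$ raises every horizontal ratio $S(y+e_1)/S(y)$. The same holds for the $V_i$ and the vertical ratios.
- If $a+\tilde a=1$, the horizontal ratios along a row are i.i.d. $\mathrm{IG}(a)$, and the vertical ratios along a column are i.i.d. $\mathrm{IG}(\tilde a)$.

**(P4) Wandering** [13, Theorem 2.5; 14, Sec. 2.5]. Let $x=(n,n)$ with $n$ even. Sample the disorder, and then a directed path with probability proportional to its weight. If it crosses the middle antidiagonal at $(n/2+v,n/2-v)$, then

$$\lim_{\kappa\to\infty}\liminf_{n\to\infty}\mathbb P\big(n^{2/3}/\kappa\le|v|\le\kappa n^{2/3}\big)=1.\tag{9}$$

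## III. KPZ properties of localized eigenstates

### A. Tracy–Widom distribution at any energy

Fix a reduced energy $\eta$ and take the signed weights $g_y=1/(\omega_y-\eta)$. Let $\mu$ and $s^2$ be the mean and variance of $-\ln|\omega-\eta|$. At the band center of the box model this variable is a standard exponential, so $\mu=s=1$.

**Theorem 1.** *Let $\ln\lambda\ge\sqrt n\,\ln n$. Let $k$ be fixed, or let $k+1=\lfloor n^\alpha\rfloor$ with $0<\alpha<3/7$. Condition on $\omega_0=\eta$, so that $\Psi$ has energy $\lambda\eta+O(1)$. Then whp*

$$\ln|\Psi(x)|+r\ln\lambda=T+O\big((k+1)\ln n\big).\tag{10}$$

*Consequently (6) and (7) hold with $T$ replaced by the left side of (10). Without the conditioning, the same statements hold for $G(x;\eta)$.*

On the axis the amplitude is therefore log-normal, as in one dimension. On successive rows its logarithm follows the top eigenvalue of larger and larger GUE matrices, and the Tracy–Widom law emerges as $k\to\infty$. In terms of the slope $\theta=k/n$, the width in (7) has the KPZ form $s\,\theta^{-1/6}n^{1/3}$.

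We first control backscattering. Put $M=4\ln N$ and $D=C\sqrt{n\ln n}$.

**Lemma 1.** *Let $\lambda$ and $k$ be as in Theorem 1. Suppose that $|\ell_y|\le M$ everywhere. Suppose also that, for some $\mu$, $|\sum_{y\in I}(\ell_y-\mu)|\le D$ for every horizontal segment $I$ within columns $1,\dots,n$. Then, for large $n$,*

$$\sum_{\gamma\ \mathrm{short},\ m\ge1}\varepsilon^{|\gamma|}\exp\sum_{t\geq1}\ell_{\gamma_t}\le\varepsilon^{r+1}e^T .$$

*Proof.* Let $h_t$ be the height of a walk with $m$ backward steps, and put $h^*_t=\min(k,\max_{t'\le t}h_{t'})$. Exactly $k$ vertical steps raise $h^*$, and $h=h^*$ both before and after each of them.

There are at most $2m$ other vertical steps. Cut the walk at these. On each piece $h-h^*$ is constant, and on the first piece it is zero. A piece on which it is nonzero contains no vertical step, so both $h$ and $h^*$ are constant there.

For $1\le i\le n$, let $t_i$ be the first time the walk reaches column $i$. Replace the site $(i,h_{t_i})$ by $(i,h^*_{t_i})$. This shifts at most $2m$ horizontal segments vertically, so the sum of $\ell$ over these $n$ sites changes by at most $4mD$.

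Since $h^*$ is nondecreasing with values in $[0,k]$, the new sites lie on a directed path to $x$. That path has $k$ further sites, and the original walk has $k+2m$ further visits. Hence

$$\sum_{t\geq1}\ell_{\gamma_t}\le T+4mD+(2k+2m)M .$$

A walk is specified by the times and directions of its steps that are not to the right. There are therefore at most $(7r)^{k+2m}$ walks for each $m$. The sum in the lemma is at most

$$\varepsilon^re^T(7re^{2M})^k\sum_{m\ge1}\big(7r\,\varepsilon\,e^{2D+M}\big)^{2m}.$$

The claim follows because $k\ln n$, $M$ and $D$ are all $o(\ln\lambda)$. ∎

Next we show that interference costs at most a polynomial factor at each turn of the best path. The argument averages over a single potential, in the spirit of [15].

**Lemma 2.** *Whp, $N^{-12k}e^T\le|Z|\le(7r)^ke^T$.*

*Proof.* The upper bound counts paths. For the lower bound, take $0\le y\le v\le x$ with $y\neq0$, and separate the paths through $y$:

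$$Z(0\to v)=X_0+g_yX_1,\qquad g_yX_1=Z(0\to y)\,Z(y\to v).$$

Neither $X_0$ nor $X_1$ depends on $g_y$. The density of $g_y$ is $p(\eta+1/g)/g^2$, which is bounded by our assumption on $p$. Thus

$$\mathbb P\big(|X_0+g_yX_1|<N^{-3}|X_1|\big)\le CN^{-3}.$$

There are at most $N^2$ pairs $(y,v)$, and whp all $|g_y|\le N^3$. So whp, for all pairs simultaneously,

$$|Z(0\to v)|\ge N^{-6}\,|Z(0\to y)|\,|Z(y\to v)|.$$

Apply this successively at the corners of the path attaining $T$, of which there are at most $2k$. Consecutive corners are joined by only one directed path, so no cancellation occurs between them. ∎

*Proof of Theorem 1.* We have $\mathbb E\,e^{|\ell_y|/2}<\infty$. By Bernstein's inequality, a given segment violates the hypothesis of Lemma 1 with probability at most $N^{-5}$, provided the constant in $D$ is large. The hypotheses therefore hold whp. In the conditioned case the walks never revisit the origin, and we set $\ell_0=0$.

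Combine (4), (5), Lemma 1 and the bound $e^T\ge N^{-4r}$. This gives

$$\Psi(x)/\Psi(0)=\varepsilon^r\Big[Z+O\big(\varepsilon N^4(7r)^ke^T\big)\Big].$$

By Lemma 2 the error is $o(|Z|)$, which proves (10). For $\alpha<3/7$ the error in (10) is negligible on the scales of (6) and (7). For $G$, whp $N^{-3}<|\omega_y-\eta|<N^2$ at every site, so the same proof applies and the prefactor adds $O(\ln n)$. ∎

### B. The exponent 1/3 in a fixed direction

For exponential disorder, the lack of memory of the distribution leads to an exactly solvable polymer.

**Theorem 2.** *Take exponential disorder and $k=\lfloor\theta n\rfloor$ with $\theta>0$ fixed. Let $\Psi$ be the $j$-th lowest eigenstate, where $(j-1)r^2/N\to0$, and measure $x$ from its center. There is a constant $A=A(\theta)$ such that, for $\lambda\ge L^A$,*

$$\frac{\ln|\Psi(x)|+r\ln\lambda-F(b)}{(F''(b)/2)^{1/3}}\Rightarrow\chi .$$

On the diagonal, $b=1/2$, $\varphi(1/2)=-\gamma_E-2\ln2$ and $\varphi''(1/2)=-14\zeta(3)$, where $\gamma_E$ is Euler's constant. The theorem then reads

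$$\ln|\Psi(n,n)|^2\simeq-2r\ln\frac{\lambda}{4e^{\gamma_E}}+2\big(7\zeta(3)\,r\big)^{1/3}\chi .\tag{11}$$

We begin by identifying the polymer. The center of $\Psi$ is the site with the $j$-th smallest potential. The $j-1$ sites with smaller potential are uniformly placed, so whp none lies in the window $|y|_1\le2r$.

Condition on such positions and on the $j$ smallest values. The remaining differences $\omega_y-\omega_0$ are then i.i.d. standard exponentials. In the window, $g_y=1/(\omega_y-\omega_0)$ are therefore i.i.d. $\mathrm{IG}(1)$. We place an independent copy $g_0$ at the origin. Whp all these weights lie in $[N^{-2},N^3]$.

It remains to show that a backward step gains at most a power of $N$. Near the axes, the ratios of neighboring partition functions are too large to give this directly. We therefore construct a majorant with small ratios that is still comparable to $Z$ at $x$. The comparison with stationary polymers used in its proof is a technique from [13,16].

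**Lemma 3.** *There are $\delta\in(0,1/8)$ and $B$, depending only on $\theta$, with the following property. For each site $u\in[-\delta r,0]^2$ there is a random function $S>0$ on the rectangle $u\le y\le x+(\delta r,\delta r)$ such that, outside an event of probability $O(N^{-2})$, throughout the rectangle:*

1. *$Z(v\to v')\le S(v')/S(v)$ for $v\le v'$;*
2. *$S(y+e_i)\le N^BS(y)$ for $i=1,2$;*
3. *$S(y)\ge N^{-1}\bar Z(u\to y)$;*
4. *$S(x)\le N^B\bar Z(u\to x)$.*

*Proof.* Translate $u$ to $(1,1)$, and keep the name $x$ for the translated endpoint. Let $b_0=\lim b$. Choose

$$b_0<a'<a<1,\qquad 1-b_0<\tilde a<1,$$

and put $S=S^{a,\tilde a}$.

Property 1 holds because the paths to $v'$ include those through $v$. Property 3 follows from $S(y)\ge U_1\bar Z(u\to y)$.

For property 2, note that $1-\tilde a<a$. We may therefore raise the $U_i$ to $\mathrm{IG}(1-\tilde a)$ variables. By (P3), each horizontal ratio of $S$ is stochastically dominated by $\mathrm{IG}(1-\tilde a)$. It exceeds $N^B$ with probability at most $2N^{-B(1-\tilde a)}$. The vertical ratios are treated symmetrically, and a union bound applies for large $B$.

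For property 4, the paths whose first step is horizontal contribute

$$\Sigma=\sum_{i\ge1}U_1\cdots U_i\,\frac{\bar Z((i,1)\to x)}{\bar Z(u\to x)}$$

to $S(x)/\bar Z(u\to x)$. By symmetry it suffices to bound $\Sigma$. The fractions are independent of the $U_i$. Rotating the rectangle $[u,x]$ by $\pi$ shows that they have the joint law of

$$f_i=\frac{\bar Z(u\to y_i)}{\bar Z(u\to x)},\qquad y_i=x-(i-1)e_1 .$$

Let $P=S^{a',1-a'}$, built with fresh boundary weights. Split $P=P^h+P^v$ according to whether the first step is horizontal or vertical.

A path from $u$ to $y_i$ must meet any path from $(1,l)$ to $x$. Exchanging their tails at the first meeting is an injection that preserves the product of the weights. Hence

$$\bar Z(u\to y_i)\,\bar Z((1,l)\to x)\le\bar Z(u\to x)\,\bar Z((1,l)\to y_i).$$

Summing over $l$ against the boundary weights gives $f_i\le P^v(y_i)/P^v(x)$.

We claim that $P^v(x)\ge P(x)/2$ except with probability $e^{-cr}$. Since $b_0<a'$, we can couple $P$ with $P'=S^{b_0,1-b_0}$ so that $P^h\le P'$. By (P3), each of $\ln P(x)$ and $\ln P'(x)$ is the sum of two i.i.d. sums, one along the bottom row and one up the last column. Their means differ by

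$$F(a')-F(b_0)+O(\delta r)\ge cr$$

for small $\delta$. Cramér's bound gives $P'(x)\le P(x)/2$ except with probability $e^{-cr}$, which proves the claim.

Outside this exceptional event,

$$f_i\le 2P(y_i)/P(x)=2Y_1\cdots Y_{i-1},$$

where the $Y$'s are i.i.d. Gamma$(a')$ by (P3), and are independent of the $U$'s. For $\beta=(a-a')/2$, strict log-convexity of the gamma function gives

$$\mathbb E(U_1Y_1)^\beta=\frac{\Gamma((a+a')/2)^2}{\Gamma(a)\Gamma(a')}<1 .$$

The series $\sum_iU_1\cdots U_iY_1\cdots Y_{i-1}$ therefore has a bounded $\beta$-th moment. Markov's inequality proves property 4 for large $B$. ∎

*Proof of Theorem 2.* Properties 3, 2 and 4 give $\bar Z(u\to x+e_i)\le N^{2B+1}\bar Z(u\to x)$. By rotation, with the same probability,

$$\bar Z(u-e_i\to x)\le N^{2B+1}\bar Z(u\to x).\tag{12}$$

Let $m_0=\lfloor\delta r\rfloor$. Whp, Lemma 3 and (12) hold all along a diagonal staircase from $0$ to $(-m_0,-m_0)$.

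For $1\le m\le m_0$, let $\Phi_m$ be the sum of $\prod_t g_{\gamma_t}$ over walks with $m$ backward steps. These walks stay in the rectangle of Lemma 3 with $u=(-m,-m)$.

Each backward step can be chosen in at most $2N$ ways and lands on a weight at most $N^3$. Bound the directed pieces between the backward steps by property 1. The ratios of $S$ telescope, except for one ratio of neighboring values at each backward step, which property 2 controls. Thus

$$\Phi_m\le(2N^{B+4})^m\,S(x)/S(0).$$

Property 4 and (12) give $S(x)\le N^{B+2m(2B+1)+3}Z$. Property 3 gives $S(0)\ge N^{-4m-3}$. Hence $\Phi_m\le N^{B'm}Z$ for some $B'=B'(\theta)$.

Walks longer than $r+2m_0$ contribute at most $2(16\varepsilon N^3)^{(1+\delta)r}$ in absolute value, even when each is counted $1+|\gamma|$ times. Also $Z\ge N^{-2r}$. For sufficiently large $A$, the terms of (4) therefore satisfy

$$\sum_{\gamma\ \text{not directed}}(1+|\gamma|)\,|\text{weight of }\gamma|\le N^{-10}\varepsilon^rZ.\tag{13}$$

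So whp

$$|\Psi(x)|=\lambda^{-r}Z\,\big(1+O(N^{-10})\big),\tag{14}$$

and (P2) completes the proof. ∎

## IV. Microscopic structure: dominant paths

Following [4,6], we probe an eigenstate by changing one potential. In the limit of a small perturbation, the response function of [6] is

$$\rho_x(y)=\left|\frac{\partial\ln|\Psi(x)|^2}{\partial w_y}\right| .$$

Let $q_x(y)=Z(0\to y)Z(y\to x)/Z$ be the probability that the polymer visits $y$ in the given sample.

**Corollary.** *In the setting of Theorem 2, let $E$ be the energy of $\Psi$. Whp, uniformly in $y\ne0$,*

$$\tfrac12|w_y-E|\,\rho_x(y)=q_x(y)+O(N^{-10}).\tag{15}$$

*For $x=(n,n)$ with $n$ even, normalize the left side on the middle antidiagonal and sample a transverse position $v$ from it. Then $v$ satisfies (9), so the wandering exponent is $2/3$.*

*Proof.* Let $\langle\cdot\rangle$ denote the average with the weights of (4), and let $\nu_y$ count the visits to $y$. Since $\partial\eta_0/\partial\omega_y=\Psi(y)^2$, differentiating (4) gives

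$$\frac{\partial\ln|\Psi(x)|}{\partial\omega_y}=-\frac{\langle\nu_y\rangle}{\omega_y-\eta_0}+\Psi(y)^2\Big\langle\sum_t\frac1{\omega_{\gamma_t}-\eta_0}\Big\rangle+\frac{\partial\ln|\Psi(0)|}{\partial\omega_y}.$$

By (13), $\langle\nu_y\rangle=q_x(y)+O(N^{-10})$ and the second average is $O(N^4)$.

We have $|\Psi(y)|\le8\varepsilon N^3$, and the level spacings of $H/\lambda$ exceed $N^{-3}/2$. First-order perturbation theory then gives $\|\partial\Psi/\partial\omega_y\|\le16\varepsilon N^6$. After multiplication by $\omega_y-\eta_0$, the last two terms are $O(\varepsilon N^8)$. This proves (15).

Since $q_x$ sums to one on the antidiagonal, the second claim follows from (P4). ∎

Equation (15) identifies the response with the polymer sample by sample. The factor $1/|w_y-E|$ in $\rho_x$ produces isolated peaks along the path, like the resonances reported in [6].

## V. Localized wave packets and single-parameter scaling

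### A. Long-time wave packets and eigenstate correlations

For a packet started at the origin,

$$\psi^t(x)=\sum_zc_ze^{-i\lambda\eta_zt},\qquad c_z=\Psi_z(0)\Psi_z(x).$$

Its time-averaged density is $\mathcal C(x)=\sum_zc_z^2$. All energies contribute, so Theorem 1 alone does not determine its law. We must show that optimizing over the energy gains little.

**Theorem 3.** *Take box disorder with $\ln\lambda\ge\sqrt n\ln n$. Let $k$ be fixed, or let $k+1=\lfloor n^\alpha\rfloor$ with $0<\alpha<1/5$. Then (6) and (7) hold with $\mu=s=1$ when $T$ is replaced by either*

$$\tfrac12\ln\mathcal C(x)+r\ln\lambda\qquad\text{or}\qquad\ln|\psi^t(x)|+r\ln\lambda .$$

*In the second case $t$ is uniform on $[0,\tau]$, and $\tau\to\infty$ is taken first.*

*Proof.* Let $Q=\sum_z|c_z|$. Define $\ell_y=-\ln|\omega_y|$ and let $T$ be the corresponding passage time.

*Lower bound.* Whp all $|\eta_z|\ge N^{-3}/2$, so $|G(x;0)|\le2N^3Q$. Theorem 1 gives

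$$\ln Q+r\ln\lambda\ge T-C(k+1)\ln n .$$

*Upper bound.* Up to sign, $c_z$ is the only residue of $G(x;\zeta)$ inside the circle $|\zeta-\omega_z|=N^{-4}$. Put $\ell^z_y=-\ln|\omega_y-\omega_z|$ for $y\ne z$, and $\ell_z^z=M$. Let $T_z$ be the passage time for $\ell^z$.

On the circle, a short walk has weight at most $2\varepsilon^{|\gamma|}\exp\sum_t\ell^z_{\gamma_t}$ in modulus. The radius cancels the bound $N^4$ on the prefactor.

Given $\omega_z$, the $\ell_y^z$ with $y\ne z$ are i.i.d., with exponential moments bounded uniformly in $\omega_z$. The hypotheses of Lemma 1 thus hold whp for all $z$ at once. Together with (5), this gives

$$\ln Q+r\ln\lambda\le\max_zT_z+C(k+1)\ln n .$$

*Optimization over the energy.* For $|\eta|\le1$ let $X=\ln|\omega/(\omega-\eta)|$. Direct integration gives

$$\mathbb EX=-\tfrac12\big[(1+\eta)\ln(1+\eta)+(1-\eta)\ln(1-\eta)\big]\le-\eta^2/2 .$$

The substitution $\omega=\eta u$ gives $\mathbb E[X^2e^{|X|/4}]\le C|\eta|$. Indeed, the new integrand decays as $u^{-2}$ and has integrable singularities at $0$ and $1$. For $0<\beta\le1/4$, Taylor's formula then yields

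$$\mathbb Ee^{\beta X}\le1-\tfrac12\beta\eta^2+C\beta^2|\eta|\le e^{C'\beta^3},$$

uniformly in $\eta$.

Put $J=\ln[N^2(7r)^k]$ and $\beta=(J/r)^{1/3}$. Fix $z$ and a directed path, and condition on $\omega_z$. By Chernoff's bound, the sum of $\ell^z_y-\ell_y$ over the sites $y\ne z$ of the path exceeds $(C'+1)r^{1/3}J^{2/3}$ with probability at most $e^{-J}$. The site $z$ adds at most $M$.

There are at most $N(7r)^k$ choices of $z$ and path. A union bound controls $\max_zT_z-T$, and so whp

$$\ln Q+r\ln\lambda=T+O\big(n^{1/3}[(k+1)\ln n]^{2/3}\big).$$

For $\alpha<1/5$ this error is negligible in (6) and (7). Since $Q^2/N\le\mathcal C(x)\le Q^2$, the first claim follows.

*A single late time.* On the event (3), the Jacobian $\partial\eta_z/\partial\omega_y=\Psi_z(y)^2$ is strictly diagonally dominant and hence invertible. The eigenvalues are therefore almost surely rationally independent. By Weyl's equidistribution theorem, their phases become independent and uniform as $\tau\to\infty$.

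The largest $|c_z|$ is at least $Q/N$. Averaging over its phase alone shows that $|\psi^t(x)|\le Q/N^2$ has probability $O(1/N)$. Since always $|\psi^t(x)|\le Q$, the second claim follows. ∎

### B. Consequences for single-parameter scaling

The theorems fix the sign in (1) in their regimes. It is $+\ln|\Psi|^2$ that has the Tracy–Widom law, so $\Gamma_*>0$. The negative coefficient fitted to the typical packets in [6] is therefore not the asymptotic coefficient here.

They also limit the range of SPS. On the diagonal $R=r/\sqrt2$, and comparing (1) with (11) gives

$$\frac1\xi=\sqrt2\,\ln\frac{\lambda}{4e^{\gamma_E}},\qquad \Gamma_*=2\left[\frac{7\zeta(3)}{\ln(\lambda/4e^{\gamma_E})}\right]^{1/3}.$$

Thus $\Gamma_*\propto\xi^{1/3}$ is not a constant.

The same conclusion holds for the box-disorder packets of Theorem 3. Replacing $\lambda$ by $\lambda^2$ asymptotically doubles $R/\xi$, so SPS would multiply the width by $2^{1/3}$. The theorem shows that the width is unchanged. The collapse observed in [6] at moderate disorder therefore cannot extend to all disorder strengths and directions.

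## VI. Conclusions

We have derived KPZ statistics from the Anderson Hamiltonian without assuming the forward approximation. Theorems 1 and 3 give the Tracy–Widom law for eigenstates, Green functions and wave packets in the model of [6], including the band center, where paths interfere. Theorem 2 and its corollary give the exponents $1/3$ and $2/3$, with explicit constants in the limit law.

We have not proved the conjecture at fixed disorder as $r\to\infty$. For a fixed large $\lambda$, the results describe a finite window of distances. Taking $L=5r$, this window extends up to a power of $\lambda$ in Theorem 2, and up to about $(\ln\lambda/\ln\ln\lambda)^2$ in Theorems 1 and 3. The disorder strengths simulated in [6] lie outside this range. For box disorder we also treat only directions close to an axis. Reaching its diagonal would require a universality theorem for a polymer with signed weights for which no exact solution is known.

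## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, JETP Lett. **41**, 42 (1985); E. Medina and M. Kardar, Phys. Rev. B **46**, 9984 (1992); F. Pietracaprina, V. Ros and A. Scardicchio, arXiv:1508.05097.

[3] A. M. Somoza, M. Ortuño and J. Prior, Phys. Rev. Lett. **99**, 116602 (2007); J. Prior, A. M. Somoza and M. Ortuño, arXiv:0906.4188.

[4] G. Lemarié, arXiv:1809.02329.

[5] S. Mu, J. Gong and G. Lemarié, arXiv:2306.08272; N. Swain *et al.*, arXiv:2504.17010.

[6] N. Izem, B. Georgeot, J. Gong, G. Lemarié and S. Mu, arXiv:2512.12085. We refer to the version of December 2025; a later version also treats Green functions.

[7] M. Kotowski and B. Virág, arXiv:1803.11208.

[8] G. Barraquand, I. Corwin and E. Dimitrov, arXiv:2105.05283.

[9] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint, github.com/openai/math (2026).

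[10] P. W. Glynn and W. Whitt, Ann. Appl. Probab. **1**, 546 (1991); Yu. Baryshnikov, Probab. Theory Relat. Fields **119**, 256 (2001); J. Gravner, C. A. Tracy and H. Widom, J. Stat. Phys. **102**, 1085 (2001).

[11] T. Bodineau and J. B. Martin, arXiv:math/0410042, Theorem 1. See also J. Baik and T. M. Suidan, Int. Math. Res. Not. **2005**, 325, and, for positive polymer weights, A. Auffinger, J. Baik and I. Corwin, arXiv:1204.4445.

[12] G. Barraquand, I. Corwin and E. Dimitrov, arXiv:2012.12316.

[13] T. Seppäläinen, Ann. Probab. **40**, 19 (2012); revised version arXiv:0911.2446.

[14] F. Rassoul-Agha, T. Seppäläinen and X. Shen, arXiv:2305.10265.

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] N. Georgiou, F. Rassoul-Agha, T. Seppäläinen and A. Yilmaz, Ann. Probab. **43**, 2282 (2015).
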